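# A short proof of the Kosorok–Ma Brownian bridge approximation and of the KMT inequality behind it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosorok and Ma showed that the $p$ marginal empirical processes of an i.i.d. sample of size $n$ can be approximated simultaneously by Brownian bridges, with error of order $\log(np)/\sqrt n$. Their proof cites the Komlós–Major–Tusnády (KMT) inequality in the form due to Bretagnolle and Massart, which contains the whole difficulty. We give a short, self-contained proof of that inequality, with the same constants, and deduce their theorem. The main simplification is a proof of a Tusnády-type lemma that uses only the symmetry of the binomial law and the ratio of its consecutive probabilities.

## 1. Results and earlier work

Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^p$, with arbitrary dependence between coordinates. Let $F_j$ be the distribution function of coordinate $j$, not necessarily continuous, and let $\hat F_j$ be its empirical version. Put $\mathcal F_j=\sigma(X_{1j},\dots,X_{nj})$ and $\mathcal F=\sigma(X_1,\dots,X_n)$. We use the Orlicz norms
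$$\|W\|_{\psi_d}=\inf\{C>0:\ E e^{(|W|/C)^d}\le2\}.$$

The main theorem of Kosorok and Ma [5, Theorem 2] is the following. They state it with unspecified universal constants.

**Theorem 1.** *Let $n,p\ge2$. On an extension of the probability space there are standard Brownian bridges $B_1,\dots,B_p$ such that*
$$\Big\|\max_{j\le p}\big\|\sqrt n(\hat F_j-F_j)-B_j\circ F_j\big\|_\infty\Big\|_{\psi_1}\le\frac{18\log n+18\log p}{\sqrt n}.$$
*The bridges are conditionally independent given $\mathcal F$, and the conditional law of $B_j$ given $\mathcal F$ depends only on $\mathcal F_j$.*

We derive it from the following form of the KMT theorem.

**Theorem 2.** *For every $n\ge1$ one can construct independent uniform variables $U_1,\dots,U_n$ on $(0,1)$ and a standard Brownian bridge $B$ such that*
$$D(t)=\#\{i:U_i\le t\}-nt-\sqrt n\,B(t),\qquad 0\le t\le 1,$$
*satisfies*
$$E\,e^{\|D\|_\infty/6}\le 2n^2 .$$

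By Markov's inequality,
$$P\big(\|D\|_\infty>12\log n+x\big)\le2e^{-x/6},\qquad x\ge0.\tag{1}$$
This is exactly the inequality of Bretagnolle and Massart [1] that Kosorok and Ma cite.

### Earlier proofs

With unspecified constants, (1) is due to Komlós, Major and Tusnády [4]. Its proofs have two steps: couple one binomial variable with one normal variable, and then apply this coupling along a dyadic tree.

The standard first step is Tusnády's lemma. It couples a sum $S$ of $m$ independent fair signs with a standard normal $Z$ so that $|S-\sqrt mZ|\le2+Z^2/4$. The known routes to this lemma, or to a substitute, include the following.

| Source | Method |
|---|---|
| Bretagnolle–Massart [1], Massart [8] | Fine estimates of individual binomial probabilities, which are then summed. Massart improves the constant $2$ to $3/2$. |
| Mason [7] | Large deviation expansions for binomial tails. |
| Carter–Pollard [2]; see also [9] | The beta integral, Stirling's formula, Laplace's method, and bounds on the normal hazard rate. |
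| Zubkov–Serov [10], after Alfers and Dinges | Sharp tail bounds from the beta integral and a sign analysis, in the success probability, involving the signed root of the relative entropy. |
| Chatterjee [3] | Stein coefficients and the Schauder–Tychonoff theorem. The result is an exponential moment bound, applied to random walks. |
| Krishnapur [6] | Comparison of sums of $m$ and $4m$ signs, combinatorially or through Markov chains, followed by an infinite chain of couplings and the central limit theorem. |

The simplest complete proofs for the empirical process that I know are Pollard's [9, Chapter 10 and Appendix D] and Krishnapur's [6]. The latter takes its second step from Pollard. Both leave the final constants unspecified.

### What is new

The contribution is the proof.

1. **The first step becomes two likelihood ratio comparisons** (Section 2). We compare the binomial probabilities with normal probabilities of two explicit families of intervals. Symmetry supplies the normalization. The argument uses no Stirling formula, beta integral, normal tail estimate or limit theorem, and it treats all $m$ at once.
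2. **The second step gives the constants of (1) directly** (Section 3). It consists of one pathwise estimate and one application of Hölder's inequality, with no truncation or exceptional events.

Several ingredients are borrowed. The dyadic construction is that of [4]. Following the square roots of the cell counts along a branch is an idea I recall from Pollard's exposition [9]. The principle that a monotone likelihood ratio orders tails is classical. Ratios of consecutive probabilities also appear in [6], and a single-crossing argument in a different variable appears in [10]. Our one-dimensional lemma has larger constants than Tusnády's, but this costs nothing in (1).

Section 5 gives short proofs of Theorems 1 and 3 of [5] as well.

### Facts used about the Brownian bridge

We use three textbook facts about a standard bridge $B$.

**(B1)** For a dyadic interval $I=(a,b]$ with midpoint $c$, put
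$$Z_I=\frac{2B(c)-B(a)-B(b)}{\sqrt{b-a}}.$$
These variables are independent standard normals, since they are the Wiener integrals of the Haar functions.

**(B2)** On an interval of length $\ell$, the difference between $B$ and its chord is, after rescaling time, $\sqrt\ell$ times a standard bridge.

**(B3)** By the reflection principle, $P(\|B\|_\infty>x)\le2e^{-2x^2}$. Hence
$$Ee^{\|B\|_\infty^2}\le1+\int_0^\infty 2e^{-u}\,du=3.$$

## 2. Coupling one binomial variable

Let $S$ be a sum of $m\ge1$ independent fair signs. Let $Z$ be standard normal, and let $G=\sqrt mZ$, with density $\varphi$. In this section $s$ denotes an integer of the same parity as $m$.

Define $\gamma_s\in[-\infty,\infty]$ by $P(G\ge\gamma_s)=P(S\ge s)$, and set
$$H_m(z)=s\quad\text{when}\quad\gamma_s\le\sqrt m\,z<\gamma_{s+2}.$$
Then $H_m(Z)$ has the law of $S$. By symmetry, $H_m$ is odd outside a finite set. Put $H_0=0$.

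**Lemma 3.** *For every $m\ge0$, almost surely,*
$$|H_m(Z)-\sqrt mZ|\le3+Z^2/2.$$

We use the following comparison principle.

**(R)** *Let $\alpha_s\ge0$ and $\beta_s>0$ be finite or infinite sequences with $\sum\alpha_s\le\sum\beta_s<\infty$. If $\alpha_s/\beta_s$ is nonincreasing, then $\sum_{t\ge s}\alpha_t\le\sum_{t\ge s}\beta_t$ for every $s$.*

Indeed, if $\alpha_s\le\beta_s$, then $\alpha_t\le\beta_t$ for all $t\ge s$, and we sum these inequalities. Otherwise $\alpha_t>\beta_t$ for all $t<s$, and we subtract these terms from the totals.

*Proof of Lemma 3.* Assume $m\ge1$ and put $w_s=P(S=s)$. For $0\le s\le m-2$ we have $w_s/w_{s+2}=(m+s+2)/(m-s)$, and so
$$\frac{2s}{m}\ \le\ \log\frac{w_s}{w_{s+2}}\ \le\ \frac{2s+2}{m-s}.\tag{2}$$
The right inequality is $\log(1+y)\le y$. The left one follows from $\log\frac{1+y}{1-y}\ge2y$, with $y=\frac{s+1}{m+1}\ge\frac sm$.

*Lower bound on $\gamma_s$.* For $s\ge1$ let $v_s=P(s-3\le G<s-1)$. If $x\le s-1$, then
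$$\varphi(x+2)/\varphi(x)=e^{-2(x+1)/m}\ge e^{-2s/m}.$$
Integrating gives $v_{s+2}\ge e^{-2s/m}v_s$. By (2), and because $w_s=0$ for $s>m$, the ratio $w_s/v_s$ is nonincreasing. Symmetry gives $\sum_{s\ge1}w_s\le\frac12\le\sum_{s\ge1}v_s$. Thus (R) yields $P(S\ge s)\le P(G\ge s-3)$, that is,
$$\gamma_s\ge s-3\qquad(s\ge1).\tag{3}$$

*Upper bound on $\gamma_s$.* We now stretch the intervals so that they reach infinity where the support of $S$ ends. For $0\le x<m$ put
$$h(x)=1-m\log(1-x/m),\qquad g(x)=\varphi(h(x))\,h'(x).$$
For $x\ge m$ put $h(x)=\infty$ and $g(x)=0$. For $0\le s\le m$ let
$$u_s=P\big(h(s)\le G<h(s+2)\big)=\int_s^{s+2}g(x)\,dx .$$
On $[0,m)$ we have $h'(x)=m/(m-x)$ and $h(x)\ge1+x$, so
$$-(\log g)'(x)=\frac{h(x)h'(x)}m-\frac{h''(x)}{h'(x)}=\frac{h(x)-1}{m-x}\ge\frac{x}{m-x}.$$
Hence, for $s\le x<m-2$,
$$\log\frac{g(x)}{g(x+2)}\ge\int_x^{x+2}\frac{y\,dy}{m-s}\ge\frac{2s+2}{m-s}\ge\log\frac{w_s}{w_{s+2}}.$$
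Thus $g(x+2)\le(w_{s+2}/w_s)\,g(x)$ for all $x\ge s$, since the left side vanishes when $x\ge m-2$. Integrating over $[s,s+2]$ shows that $u_s/w_s$ is nonincreasing on $0\le s\le m$. Symmetry gives $\sum_{s\ge0}u_s\le\frac12\le\sum_{s\ge0}w_s$. Thus (R) yields $P(G\ge h(s))\le P(S\ge s)$, that is,
$$\gamma_s\le h(s)\qquad(s\ge0).\tag{4}$$
For $s>m$ this is trivial.

*Conclusion.* Take $S=H_m(Z)$. By symmetry we may assume $G>0$, so that $S\ge0$. If $S\ge1$, then (3) gives $S-G\le3$. This also holds if $S=0$.

It remains to bound $G-S$, and for this we may assume $G\ge1$. By (4), $G<h(S+2)$. Therefore
$$S+2\ \ge\ m\big(1-e^{-(G-1)/m}\big)\ \ge\ G-1-\frac{(G-1)^2}{2m}\ \ge\ G-1-\frac{Z^2}2 .$$
The first inequality comes from inverting $h$ when $S+2<m$, and is trivial otherwise. ∎

## 3. Proof of Theorem 2

Write $n=r2^L$, with $L\ge0$ an integer and $1\le r<2$. A *cell of level $k$* is an interval $(i2^{-k},(i+1)2^{-k}]\subseteq(0,1]$.

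### The construction

Start with a bridge $B$ and the variables $Z_I$ of (B1). Give $(0,1]$ the count $n$. If a cell $I$ of level less than $L$ has count $N_I$, put $S_I=H_{N_I}(Z_I)$. Give its left and right halves the counts
$$(N_I+S_I)/2\qquad\text{and}\qquad(N_I-S_I)/2.$$

The variables $Z_I$ of levels less than $k$ determine the counts of level $k$. Given those variables, the counts split independently, with laws $\mathrm{Bin}(N_I,\frac12)$. The counts of a uniform sample obey the same rule, so the counts of level $L$ have the correct multinomial law.

Place $N_J$ independent uniform points in each cell $J$ of level $L$, and label all $n$ points in uniformly random order. This gives independent uniform variables $U_1,\dots,U_n$.

### A pathwise bound

Fix a cell $J$ of level $L$. Let $I_0\supset\dots\supset I_L=J$ be the cells containing it, and write $N_k,S_k,Z_k$ for the variables attached to $I_k$. Put
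$$Y_k=\frac{|S_k|}{\sqrt{N_k}},\qquad d_k=\Big|\sqrt{N_k}-\sqrt{n2^{-k}}\Big|,$$
with $Y_k=0$ if $N_k=0$. Below, $Y$, $Z$ and $d$ denote the vectors indexed by $0\le k<L$, and $\|\cdot\|_2$ is the Euclidean norm.

Since $2N_{k+1}=N_k\pm S_k$, we have $|\sqrt{2N_{k+1}}-\sqrt{N_k}|\le Y_k$. Hence
$$\sqrt2\,d_{k+1}\le d_k+Y_k .$$
As $d_0=0$, the triangle inequality gives $\sqrt2\,\|d\|_2\le\|d\|_2+\|Y\|_2$. Since $(\sqrt2-1)^{-2}<6$,
$$\|d\|_2^2\le6\|Y\|_2^2.\tag{5}$$

If $k<L$ and $I_k=(a,b]$ has midpoint $c$, then by construction
$$2D(c)-D(a)-D(b)=S_k-\sqrt{n2^{-k}}\,Z_k=:\varepsilon_k.\tag{6}$$
Lemma 3 gives
$$|\varepsilon_k|\le3+\tfrac12Z_k^2+d_k|Z_k|\le3+\tfrac32Z_k^2+\tfrac14d_k^2.\tag{7}$$
By (6), $|D(c)|\le\max(|D(a)|,|D(b)|)+|\varepsilon_k|/2$. Starting from $D(0)=D(1)=0$, we obtain $|D|\le\frac12\sum_{k<L}|\varepsilon_k|$ at both endpoints of $J$. The same bound holds for the chord of $D$ over $J$.

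On $J$, the counting function is monotone and so differs from its chord by at most $N_L$. By (B2), $\sqrt nB$ differs from its chord by at most $\sqrt rK$, where $K$ has the law of $\|B\|_\infty$. Also $\sqrt rK\le\frac34K^2+\frac r3$. Together with (5) and (7), this gives
$$\sup_J|D|\le\frac{3L}2+\frac r3+\frac34\|Y\|_2^2+\frac34\|Z\|_2^2+N_L+\frac34K^2.\tag{8}$$

### Exponential moments

A standard normal $\xi$ satisfies $Ee^{\xi^2/3}=\sqrt3$. If $S$ is a sum of $m\ge1$ fair signs independent of $\xi$, then $\cosh y\le e^{y^2/2}$ gives
$$Ee^{S^2/(3m)}=Ee^{\xi S\sqrt{2/(3m)}}\le Ee^{\xi^2/3}=\sqrt3 .$$
Given the earlier levels, $S_k$ has the law of a sum of $N_k$ fair signs. Conditioning level by level therefore gives the first of the following four bounds:
$$Ee^{\|Y\|_2^2/3}\le3^{L/2},\qquad Ee^{\|Z\|_2^2/3}=3^{L/2},\qquad Ee^{4N_L/3}\le e^{3r},\qquad Ee^{K^2}\le3.$$
The second follows from (B1), and the fourth is (B3). For the third, $N_L\sim\mathrm{Bin}(n,r/n)$ and $e^{4/3}<4$, so the expectation is at most $(1+3r/n)^n$.

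Divide (8) by $6$, exponentiate, and apply Hölder's inequality with weights $\frac38,\frac38,\frac18,\frac18$:
$$E\,e^{\sup_J|D|/6}\le e^{L/4+r/18}\;3^{3L/8}\;e^{3r/8}\;3^{1/8}\le(27e^2)^{L/8}\;3^{1/8}e^{r/2}.$$
Now $27e^2<2^8$. Also $3^{1/8}e^{r/2}\le2r$, because $3e^4<2^8$ and $e^{r/2}/r$ decreases on $[1,2]$. Hence
$$E\,e^{\sup_J|D|/6}\le2^L\cdot2r=2n.$$
Summing over the $2^L\le n$ cells $J$ gives $Ee^{\|D\|_\infty/6}\le2n^2$. ∎

## 4. Proof of Theorem 1

We first record a maximal inequality. If $W_1,\dots,W_p\ge0$ satisfy $Ee^{W_j}\le A$, where $A\ge2$, then
$$\big\|\max_jW_j\big\|_{\psi_1}\le\log_2(pA).\tag{9}$$
Indeed, with $q=\log_2(pA)\ge1$, Jensen's inequality gives $Ee^{\max_jW_j/q}\le(pA)^{1/q}=2$.

Take $(U_1,\dots,U_n,B)$ from Theorem 2, and let $Q_j(u)=\inf\{t:F_j(t)\ge u\}$. For every distribution function, $Q_j(u)\le t$ holds exactly when $u\le F_j(t)$. Thus $(Q_j(U_i))_{i\le n}$ has the law of the data column $X^{(j)}=(X_{ij})_{i\le n}$, and
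$$\#\{i:Q_j(U_i)\le t\}-nF_j(t)-\sqrt nB(F_j(t))=D(F_j(t)).\tag{10}$$

Let $\kappa_j(x,\cdot)$ be a regular conditional law of $B$ given $(Q_j(U_i))_{i\le n}=x$. It exists because $C[0,1]$ is Polish. Given the data, draw $(B_1,\dots,B_p)$ from the product measure
$$\kappa_1(X^{(1)},\cdot)\otimes\dots\otimes\kappa_p(X^{(p)},\cdot).$$
Both conditional properties in Theorem 1 hold by construction. Moreover, $(X^{(j)},B_j)$ has the law of $((Q_j(U_i))_{i\le n},B)$. So $B_j$ is a standard bridge, and by (10) and Theorem 2,
$$\Delta_j:=\big\|n(\hat F_j-F_j)-\sqrt n\,B_j\circ F_j\big\|_\infty\quad\text{satisfies}\quad Ee^{\Delta_j/6}\le2n^2.\tag{11}$$
By (9) and $p\ge2$,
$$\big\|\max_j\Delta_j\big\|_{\psi_1}\le6\log_2(2pn^2)\le12\log_2(np)\le18\log(np).$$
Dividing by $\sqrt n$ completes the proof. ∎

## 5. The companion theorems of Kosorok and Ma

This section is not needed for Theorem 1. The first result is [5, Theorem 1], which Kosorok and Ma obtain by citing the Dvoretzky–Kiefer–Wolfowitz inequality.

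**Corollary 4.** *For $n,p\ge2$,*
$$\Big\|\max_j\|\hat F_j-F_j\|_\infty\Big\|_{\psi_2}\le25\sqrt{\frac{\log p}n}.$$

*Proof.* Put
$$V_j=\sqrt n\|\hat F_j-F_j\|_\infty,\qquad K_j=\|B_j\|_\infty,\qquad R_j=(\Delta_j-12\log n)_+.$$
Since $12\log n/\sqrt n\le24/e<9$, we have $V_j\le9+K_j+R_j/\sqrt n$. We also have $V_j\le\sqrt n$. As $\min(\sqrt n,R_j/\sqrt n)\le\sqrt{R_j}$, it follows that
$$V_j\le9+K_j+\sqrt{R_j}.$$
By (B3) and (11), inequality (9) applies with $A=3$ to each of the choices $W_j=1$, $W_j=K_j^2$ and $W_j=R_j/6$. Using $\|\sqrt W\|_{\psi_2}=\|W\|_{\psi_1}^{1/2}$ and $\log_2(3p)\le4\log p$, we obtain
$$\big\|\max_jV_j\big\|_{\psi_2}\le(10+\sqrt6)\sqrt{\log_2(3p)}\le25\sqrt{\log p}.\qquad∎$$

The second result concerns normalization error. Let $p$ and the $F_j$ depend on $n$. Let $\tilde F_j$ be the empirical distribution functions of perturbed data $\tilde X_{ij}$, and put $\eta_n=\max_{i,j}|\tilde X_{ij}-X_{ij}|$.

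**Proposition 5.** *Suppose that, for all large $n$, every $F_j$ has a density bounded by a fixed constant $M$. Let $a_n=1$ or $a_n=\sqrt n$. If $a_n(\log p)/n\to0$ and $a_n\eta_n=o_P(1)$, then*
$$a_n\max_j\|\tilde F_j-\hat F_j\|_\infty=o_P(1).$$

The two choices of $a_n$ give the two parts of [5, Theorem 3]. The second part is stated there under the stronger hypothesis $\sqrt n(\log n)\eta_n=O_P(1)$.

*Proof.* Choose integers $k=k_n\le n$ with $k/a_n\to\infty$ so slowly that $k\eta_n=o_P(1)$. Divide $(0,1]$ into $k$ equal half-open intervals. For each $j$, count the points $F_j(X_{ij})$, $i\le n$, in each interval. Let $T$ be the largest of these $pk$ counts. Each count has law $\mathrm{Bin}(n,1/k)$, so
$$ET\le\log Ee^T\le\log(pk)+2n/k=o(n/a_n).$$

The indicators of $\{\tilde X_{ij}\le t\}$ and $\{X_{ij}\le t\}$ can differ only if $|F_j(X_{ij})-F_j(t)|\le M\eta_n$. With probability tending to one, $2M\eta_n<1/k$. On that event, every window of length $2M\eta_n$ meets at most two of the intervals, and so $\max_j\|\tilde F_j-\hat F_j\|_\infty\le2T/n$. Markov's inequality finishes the proof. ∎

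## References

1. J. Bretagnolle and P. Massart, Hungarian constructions from the nonasymptotic viewpoint, *Ann. Probab.* **17** (1989), 239–256.
2. A. Carter and D. Pollard, Tusnády's inequality revisited, *Ann. Statist.* **32** (2004), 2731–2741.
3. S. Chatterjee, A new approach to strong embeddings, *Probab. Theory Related Fields* **152** (2012), 231–264; arXiv:0711.0501.
4. J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF. I, *Z. Wahrsch. verw. Gebiete* **32** (1975), 111–131.
5. M. R. Kosorok and S. Ma, *Marginal asymptotics for the "large p, small n" paradigm: with applications to microarray data*, Technical Report 188, Department of Biostatistics and Medical Informatics, University of Wisconsin–Madison (2005). Theorem numbers refer to this version.
6. M. Krishnapur, One idea and two proofs of the KMT theorems, arXiv:2008.03287 (2020).
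7. D. M. Mason, Notes on the KMT Brownian bridge approximation to the uniform empirical process, in *Asymptotic Methods in Probability and Statistics with Applications*, Birkhäuser (2001).
8. P. Massart, Tusnády's lemma, 24 years later, *Ann. Inst. H. Poincaré Probab. Statist.* **38** (2002), 991–1007.
9. D. Pollard, *A User's Guide to Measure Theoretic Probability*, Cambridge University Press (2002).
10. A. A. Serov and A. M. Zubkov, A full proof of universal inequalities for the distribution function of the binomial law, arXiv:1207.3838 (2012).
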